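\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{bm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[An inverse theorem for Vinogradov systems]{A short proof of the inverse theorem \\ for Vinogradov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mudgal's Balog--Szemer\'edi--Gowers theorem for the Vinogradov system, with better constants. Beyond the mean value estimate of Bourgain, Demeter and Guth, the argument uses only averaging and H\"older's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a finite, non-empty subset of an abelian group. For $l,t \in \mathbb{N}$, consider the $l$-fold sumset
\[ lB = \{ b_1 + \dots + b_l \ | \ b_1, \dots, b_l \in B \} \]
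and the normalised $t$-fold additive energy
\[ p_t(B) = |B|^{-2t} \, |\{ (b_1, \dots, b_{2t}) \in B^{2t} \ | \ b_1 + \dots + b_t = b_{t+1} + \dots + b_{2t} \}| . \]
Small sumsets force large energy, since $p_t(B) \geq 1/|tB|$ by the Cauchy--Schwarz inequality. For $t=2$, the Balog--Szemer\'edi--Gowers theorem \cite{BS1994, Gow1998} says that the converse holds on passing to a large subset of $B$. Mudgal \cite{Mu2020} obtained such a converse for the Vinogradov system
\begin{equation} \label{vino}
x_1^j + \dots + x_s^j = y_1^j + \dots + y_s^j \qquad (1 \leq j \leq k),
\end{equation}
and the purpose of this note is to give a simpler proof of his result.

Some notation is needed for the statement. For a finite, non-empty set $A \subseteq \mathbb{R}$, let $J_{s,k}(A)$ count the solutions of \eqref{vino} with all variables in $A$, and put
\[ \mathscr{A} = \{ (a,a^2, \dots, a^k) \ | \ a \in A \}, \]
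so that $J_{s,k}(A) = |A|^{2s} p_s(\mathscr{A})$. Write $X_A = \max A - \min A$, and call $A$ \emph{well-spaced} if no interval $(j,j+1]$ with $j \in \mathbb{Z}$ contains two of its elements.

\begin{theorem} \label{main}
Let $s,k \in \mathbb{N}$ with $s \geq k(k+1)$, let $m \geq 1$ and let $0 < \epsilon \leq 1/k^2$. Let $A \subseteq \mathbb{R}$ be a finite, well-spaced set with $X_A \leq |A|^m$, where $|A|$ is sufficiently large in terms of $k$, $m$ and $\epsilon$. Suppose that $0 < \alpha \leq 1$ satisfies
\begin{equation} \label{hyp}
\log \alpha^{-1} \leq \frac{\epsilon k(k+1)}{40} \log |A| \quad \text{and} \quad J_{s,k}(A) \geq \alpha |A|^{2s - k(k+1)/2}.
\end{equation}
Then there is a set $A' \subseteq A$ with $|A'| \geq |A|^{1 - \epsilon k^2}$ for which the set $\mathscr{A}' = \{ (a,a^2, \dots, a^k) \ | \ a \in A' \}$ satisfies
\[ |l \mathscr{A}'| \leq \alpha^{-1} |A'|^{\frac{k(k+1)}{2}(1 + \epsilon(l + k^2))} \quad \text{for every } l \in \mathbb{N}. \]
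\end{theorem}

This contains \cite[Theorem 1.1]{Mu2020}. That theorem has $43200$ in place of $40$ and equality in the second part of \eqref{hyp}. Its lower bound for $|A'|$ has an extra factor $\alpha^{\epsilon/4} \leq 1$, and its upper bound for $|l\mathscr{A}'|$ has an extra factor $\alpha^{-2\epsilon(l+k^2)} \geq 1$.

As in \cite{Mu2020}, the arithmetic input is the upper bound for $J_{k(k+1)/2,k}(A)$ that comes from the work of Bourgain, Demeter and Guth \cite{BDG2016}. Together with \eqref{hyp}, it shows that $p_t(\mathscr{A})$ hardly decreases as $t$ goes from $k(k+1)/2$ to $k(k+1)$. The problem is to turn this into bounds for sumsets, and we do so as follows.

\begin{theorem} \label{comb}
Let $B$ be a finite, non-empty subset of an abelian group $G$, let $t \in \mathbb{N}$, and put $K = p_t(B)/p_{2t}(B)$. Then there is a set $B' \subseteq B$ such that
\[ |B'| \geq \frac{|B|}{(16K)^{2}} \quad \text{and} \quad |lB'| \leq \frac{(16K)^{8l}}{p_{2t}(B)} \quad \text{for every } l \in \mathbb{N}. \]
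\end{theorem}

Results of this shape are known, and our contribution is the proof. The argument in \cite{Mu2020} builds a hypergraph of popular sums, refines it repeatedly in the manner of Borenstein and Croot \cite{BC2011}, and then applies the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality. Mudgal later gave a general version \cite[Proposition 2.3]{Mu2021}, which rests on the same two theorems. Shkredov \cite{Sh2014} had already treated sets for which $p_t$ and $p_{2t}$ are comparable, by means of a dyadic decomposition of the representation function. One can also start from the $\ell^2$-flattening lemma of Bourgain and Gamburd \cite{BG2008}, for instance in the form \cite[Proposition A.1]{BGGT2015}. Each of these routes passes from weights to sets and then calls on the Balog--Szemer\'edi--Gowers theorem.

Our proof of Theorem \ref{comb} has no such reduction, and it quotes neither that theorem nor any sumset inequality. We keep the weights, so that the required averages can be computed exactly. H\"older's inequality then gives a single pointwise estimate, namely \eqref{key} below. We use it once to find $B'$, and once more to bound all the sets $lB'$.

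Several of the ingredients have earlier sources. The measures $\nu_z$ in \S4 are weighted versions of the sets $B \cap (B+z)$ in the dependent random choice arguments of Schoen \cite{Sch2015} and of Reiher and Schoen \cite{RS2024}, which go back to Gowers \cite{Gow1998} and give better exponents than ours when $t=1$. Similar conditioning underlies Tao's entropic Balog--Szemer\'edi--Gowers theorem \cite{Tao2010}. Weighting a pair by the reciprocal of its codegree is a device of Alon, Krivelevich and Sudakov \cite{AKS2003}. Controlling iterated sums through translates with large overlap is an idea from Tao \cite[Proposition 4.5]{Tao2008}, and the inequality \eqref{growth} that we iterate has the form of Petridis' lemma \cite{Pe2012}.

The paper is arranged as follows. We fix notation and record the mean value estimate in \S2, and we deduce Theorem \ref{main} from Theorem \ref{comb} in \S3. Theorem \ref{comb} is proved in \S4. Two variants, which are not needed for the main result, are noted in \S5.

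\section{Preliminaries}

Throughout, $D = k(k+1)/2$ and $e(\theta) = e^{2\pi i \theta}$. The notation $U \ll W$ means that $U \leq CW$, with $C$ depending only on the parameters shown as subscripts.

A probability measure on an abelian group $G$ will be a finitely supported function $f : G \to [0,1]$ with sum $1$. We write $f(T) = \sum_{x \in T} f(x)$ for $T \subseteq G$, and $\|f\|_2^2 = \sum_x f(x)^2$. Let $f_t$ be the distribution of a sum of $t$ independent, uniformly random elements of $B$, so that $p_t(B) = \|f_t\|_2^2$. Since $f_{t+1}$ is an average of translates of $f_t$, the triangle inequality gives
\begin{equation} \label{mono}
p_{t+1}(B) \leq p_t(B).
\end{equation}

Let $\mathcal{B}_R \subseteq \mathbb{R}^k$ be the ball of radius $R$ about the origin. If $\bm{\xi} \neq 0$, the mean of $e(\bm{x} \cdot \bm{\xi})$ over $\mathcal{B}_R$ tends to $0$ as $R \to \infty$. Expanding the power, we therefore have
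\begin{equation} \label{mean}
J_{s,k}(A) = \lim_{R \to \infty} \frac{1}{|\mathcal{B}_R|} \int_{\mathcal{B}_R} \Big| \sum_{a \in A} e(x_1 a + \dots + x_k a^k) \Big|^{2s} d\bm{x}
\end{equation}
for every finite, non-empty $A \subseteq \mathbb{R}$ and every $s \in \mathbb{N}$.

The only external result in the proof of Theorem \ref{main} is the following case of \cite[Theorem 4.1]{BDG2016}. The integral there carries a weight which is at least $2^{-100k}$ on $\mathcal{B}_R$, and we have discarded it.

\begin{lemma}[Bourgain--Demeter--Guth] \label{bdg}
Let $k \geq 2$, $P \in \mathbb{N}$ and $\delta > 0$. For $1 \leq i \leq P$, let $\tau_i \in (\frac{i-1}{P}, \frac{i}{P}]$ and $c_i \in \mathbb{C}$. Then, for all $R$ sufficiently large in terms of $P$ and $k$,
\[ \frac{1}{|\mathcal{B}_R|} \int_{\mathcal{B}_R} \Big| \sum_{i=1}^{P} c_i e(x_1 \tau_i + \dots + x_k \tau_i^k) \Big|^{2D} d\bm{x} \ll_{k,\delta} P^{\delta} \Big( \sum_{i=1}^{P} |c_i|^2 \Big)^{D}. \]
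\end{lemma}

We need its standard consequence for well-spaced sets (compare \cite[Theorem 1.4]{Mu2020}).

\begin{lemma} \label{vmvt}
If $A$ is well-spaced and $X_A \leq |A|^m$ with $m \geq 1$, then $p_D(\mathscr{A}) \ll_{k,m,\delta} |A|^{-D + \delta}$ for every $\delta > 0$.
\end{lemma}

\begin{proof}
When $k=1$ we have $p_1(\mathscr{A}) = |A|^{-1}$, so let $k \geq 2$. Put $j = \lceil \min A \rceil - 1$ and $P = \lceil X_A \rceil + 1 \leq 3|A|^m$. The elements of $A_0 = (A - j)/P$ lie in distinct intervals $(\frac{i-1}{P}, \frac{i}{P}]$ with $1 \leq i \leq P$. Apply Lemma \ref{bdg} with $\delta/m$ in place of $\delta$, taking $c_i = 1$ at the points of $A_0$ and $c_i = 0$ in the unoccupied intervals. By \eqref{mean}, we get $J_{D,k}(A_0) \ll_{k,m,\delta} |A|^{D + \delta}$. Finally, $J_{D,k}(A) = J_{D,k}(A_0)$, as \eqref{vino} is invariant under translations and dilations.
\end{proof}

\section{Proof of Theorem \ref{main}}

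Write $N = |A|$, and note that $\epsilon D \leq \epsilon k^2 \leq 1$. Since $s \geq 2D$, it follows from \eqref{hyp} and \eqref{mono} that
\[ p_{2D}(\mathscr{A}) \geq p_s(\mathscr{A}) \geq \alpha N^{-D} \quad \text{and} \quad \alpha^{-1} \leq N^{\epsilon D/20}. \]
Put $Q = 16 \, p_D(\mathscr{A})/p_{2D}(\mathscr{A})$. Lemma \ref{vmvt} with $\delta = \epsilon D/160$ shows that $Q \leq N^{\epsilon D/16}$ once $N$ is large in terms of $k$, $m$ and $\epsilon$.

We apply Theorem \ref{comb} with $B = \mathscr{A}$ and $t = D$. This gives a set $\mathscr{A}' \subseteq \mathscr{A}$, and the corresponding set $A' \subseteq A$ satisfies
\[ |A'| \geq N/Q^2 \geq N^{1 - \epsilon D/8}. \]
In particular $|A'| \geq N^{1 - \epsilon k^2}$. Also $|A'| \geq N^{1/2}$, so that $Q^8 \leq |A'|^{\epsilon D}$. Using $N \leq Q^2 |A'|$, we conclude that for every $l \in \mathbb{N}$,
\[ |l \mathscr{A}'| \leq \alpha^{-1} Q^{8l} N^D \leq \alpha^{-1} Q^{8l + 2D} |A'|^D \leq \alpha^{-1} |A'|^{D(1 + \epsilon(l + D/4))}. \]
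As $D/4 \leq k^2$, this proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{comb}}

Write $f = f_t$ and $p = p_{2t}(B)$, and let
\[ g(z) = \sum_{x} f(x) f(x-z). \]
Thus $g$ is the distribution of $b_1 + \dots + b_t - b_{t+1} - \dots - b_{2t}$ for independent, uniformly random $b_i \in B$. It is an even probability measure whose support is exactly $tB - tB$, and
\[ g(0) = \|f\|_2^2 = Kp, \qquad \sum_z g(z)^2 = p. \]
The last equality holds because $u_1 - u_2 = u_3 - u_4$ is the same equation as $u_1 + u_4 = u_2 + u_3$.

\begin{lemma} \label{spread}
There are a probability measure $\nu$ and a set $V \subseteq G$, with $\nu(V) \geq 1/2$ and $|V| \leq 4/p$, such that
\begin{equation} \label{key}
g(x - T) \geq \frac{\nu(T)^3}{8K^2} \quad \text{for all } x \in V \text{ and all } T \subseteq G.
\end{equation}
\end{lemma}

\begin{proof}
In this proof, $x$ and $y$ range over $tB$ and $z$ ranges over $tB - tB$, so that $g(z)$ and $g(x-y)$ are positive. Define
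\[ \nu_z(x) = \frac{f(x) f(x-z)}{g(z)} \quad \text{and} \quad h_z(x) = \sum_{y} \frac{\nu_z(y)}{g(x-y)}. \]
Each $\nu_z$ is a probability measure on $tB$, and
\[ \sum_z g(z)^2 \nu_z(x) \nu_z(y) = f(x) f(y) \sum_z f(x-z) f(y-z) = f(x) f(y) g(x-y). \]
Dividing this identity by $g(x-y)$ and summing over $x$ and $y$ gives the first formula below. Setting $y = x$ and summing over $x$ gives the second:
\[ \sum_z g(z)^2 \sum_x \nu_z(x) h_z(x) = 1, \qquad \sum_z g(z)^2 \|\nu_z\|_2^2 = K^2 p^2. \]
So if $z$ is chosen with probability $g(z)^2/p$, the quantity
\[ p \sum_x \nu_z(x) h_z(x) + \frac{\|\nu_z\|_2^2}{K^2 p} \]
has mean $2$. Fix a $z$ for which it is at most $2$, and write $\nu = \nu_z$ and $h = h_z$. Then $\sum_x \nu(x) h(x) \leq 2/p$ and $\|\nu\|_2^2 \leq 2K^2 p$. Let
\[ V = \{ x \in tB \ | \ h(x) \leq 4/p \}. \]
Markov's inequality gives $\nu(V) \geq 1/2$. For $x \in V$, the Cauchy--Schwarz inequality gives $\sum_y \nu(y) g(x-y) \geq 1/h(x) \geq p/4$. Summing this over $x \in V$, we get $|V| \leq 4/p$. Finally, for $x \in V$ and $T \subseteq G$, H\"older's inequality yields
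\[ \nu(T)^3 \leq \Big( \sum_{y \in T} \frac{\nu(y)}{g(x-y)} \Big) \Big( \sum_{y \in T} \nu(y)^2 \Big) \Big( \sum_{y \in T} g(x-y) \Big) \leq \frac{4}{p} \cdot 2K^2 p \cdot g(x-T), \]
which is \eqref{key}.
\end{proof}

We first use \eqref{key} to find $B'$. Put $\eta = (16K)^{-2}$. As $g$ is even, taking $T = V$ gives
\[ \sum_{b \in G} g(b) \nu(V - b) = \sum_{x \in G} \nu(x) g(x - V) \geq \frac{\nu(V)^4}{8K^2} \geq 2\eta. \]
Now $g$ is an average of translates of the uniform measure on $B$. Hence there is some $c \in G$ such that $\nu(V - b)$ has mean at least $2\eta$ over $b \in B + c$. Let
\[ S = \{ b \in B + c \ | \ \nu(V - b) \geq \eta \} \quad \text{and} \quad B' = S - c \subseteq B. \]
The mean in question is at most $|S|/|B| + \eta$, and so $|B'| \geq \eta |B|$, as required.

We next use \eqref{key} to show that every finite set $Z \subseteq G$ satisfies
\begin{equation} \label{growth}
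|V + S + Z| \leq 2^{27} K^8 |V + Z|.
\end{equation}
Let $u = x + b + w$ with $x \in V$, $b \in S$ and $w \in Z$. The set $u - (V + Z)$ contains $x - (V - b)$, so taking $T = V - b$ gives
\[ g(u - (V + Z)) \geq \frac{\eta^3}{8K^2} = 2^{-27} K^{-8}. \]
The left hand side, summed over all $u \in G$, equals $|V + Z|$. This proves \eqref{growth}.

Applying \eqref{growth} with $Z = \{0\}, S, \dots, (l-1)S$, we obtain
\[ |lB'| = |lS| \leq |V + lS| \leq (2^{27} K^8)^l \cdot \frac{4}{p} \leq \frac{(16K)^{8l}}{p}, \]
and Theorem \ref{comb} follows. \qed

\section{Variants}

The spacing and the diameter of $A$ entered the proof only through Lemma \ref{vmvt}. Cushman, Demeter and Wu \cite[Theorem 1.1]{CDW2026} have shown that $J_{3,2}(A) \ll_{\delta} |A|^{3+\delta}$ for every finite $A \subseteq \mathbb{R}$ and every $\delta > 0$. Consequently, when $k \leq 2$, Theorem \ref{main} holds for all sufficiently large finite sets of real numbers, without either restriction.

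One can also work with fewer variables. For $s = D$, the diagonal solutions give $J_{s,k}(A) \geq |A|^{2s - D}$ for every $A$, so this inequality carries no information. Every larger value of $s$ is admissible.

\begin{theorem} \label{few}
Let $k$, $m$, $\epsilon$ and $A$ be as in Theorem \ref{main}, and let $s$ be an integer with $D < s \leq 2D$. If
\[ J_{s,k}(A) \geq |A|^{2s - D - \epsilon(s-D)/40}, \]
then the conclusion of Theorem \ref{main} holds with $\alpha = |A|^{-\epsilon D/20}$.
\end{theorem}

\begin{proof}
Put $r = D/(s-D)$, so that $1 \leq r \leq D$. By \eqref{mean} and H\"older's inequality, we have $p_s(\mathscr{A})^r \leq p_D(\mathscr{A})^{r-1} p_{2D}(\mathscr{A})$. The hypothesis and Lemma \ref{vmvt} with $\delta = \epsilon/80$ then give
\[ |A|^{-D - 3\epsilon D/80} \ll_{k,m,\epsilon} p_{2D}(\mathscr{A}). \]
For large $|A|$, it follows that \eqref{hyp} holds with $2D$ in place of $s$ and with $\alpha = |A|^{-\epsilon D/20}$.
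\end{proof}

\end{document}
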